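\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{HARD}{Theorem~\ref{hard}}
\newtheorem*{EASY}{Theorem~\ref{easy}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Tangle analysis of spatial graphs: the complexity of testing flatness and linklessness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how hard it is to decide whether a given embedding of a graph in 3-space is linkless or flat. We show that testing linklessness is coNP-complete. Unless $\mathrm P=\mathrm{NP}$, this disproves a conjecture of Lov\'asz and of Robertson, Seymour and Thomas. Flatness behaves differently. By analyzing tangles through the planarity of tetrahedral graphs, we construct in polynomial time, from any embedding of a 2-connected graph, a link that is trivial exactly when the embedding is flat. Testing flatness of such embeddings is therefore in $\mathrm{NP}\cap\mathrm{coNP}$.
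\end{abstract}

\maketitle

In \cite{RST1}, Robertson, Seymour and Thomas explain how to decide whether a given embedding of a graph is \emph{flat}, that is, whether every cycle bounds a disk missing the rest of the graph. Their method examines exponentially many minors, and they note that no polynomial-time algorithm is known. The same question arises for \emph{linkless} embeddings, those in which any two disjoint cycles form a trivial link. The existence of a polynomial-time test for linklessness is recorded in \cite{KKM1} as a conjecture of Lov\'asz and of Robertson, Seymour and Thomas. We show that this conjecture is false unless $\mathrm P=\mathrm{NP}$, and that the difficulty responsible for this is absent from the problem of flatness.

Section 1 collects the results that we quote. In section 2 we convert the flatness of a graph with few vertices into the triviality of a link. In section 3 we show that an embedding of a 3-connected graph can be identified with a flat one by checking polynomially many such graphs, together with a system of linear equations. Section 4 deals with small vertex cuts and proves the following.

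\begin{EASY}
There is a polynomial-time algorithm which, given a diagram of an embedding $\Gamma$ of a 2-connected graph, produces a link diagram that represents a trivial link if and only if $\Gamma$ is flat.
\end{EASY}

In particular this problem lies in $\mathrm{NP}\cap\mathrm{coNP}$ (Corollary~\ref{np}). We do not put it in P, which would require a polynomial-time algorithm for recognizing the unknot. Nor does Theorem~\ref{easy} cover graphs that are disconnected or have cut vertices. In section 5 we turn to linklessness.

\begin{HARD}
Deciding whether a diagram represents a linkless embedding is coNP-complete. This holds even for embeddings of 2-connected planar graphs of maximum degree three.
\end{HARD}

Our approach comes from the work of Darcy, Luecke and Vazquez \cite{DLV} on the Mu transpososome. They encode tangle equations in a tetrahedral graph, and use the planarity theorem of Scharlemann and Thompson \cite{ST} to force the tangle to be standard, without checking all subgraphs. We apply this to the tangle around an edge of an arbitrary graph. They also use Brunnian links to produce complicated graphs that pass all their tests, and section 5 is a version of that construction.

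The closest earlier work is that of Kawarabayashi, Kreutzer and Mohar. In \cite{KKM2} they \emph{construct} a flat embedding of a given abstract graph in polynomial time, and we use their algorithm. The conference paper \cite{KKM1} also announces a polynomial-time reduction of the linklessness problem to the problem of deciding whether two knots are linked. With the definition above, Theorem~\ref{hard} excludes such a reduction unless $\mathrm{NP}=\mathrm{coNP}$. We know of no published proof of a reduction of this kind for flatness. For a 3-connected planar graph it was known that only the face cycles need to be checked \cite{Wu}. The weaker notion of linklessness defined by linking numbers is treated in \cite{vdH}. Hardness results on finding prescribed sublinks of a link appear in \cite{L1,MRST,KT}.

\section{Background}

We work in the piecewise linear category in $S^3$. Graphs are finite and may have loops and parallel edges. Deleting edges and contracting non-loop edges of an embedded graph gives its embedded \emph{minors}. To contract a connected set of vertices means to contract a spanning tree of it, keeping all other edges.

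\subsection{Flat embeddings}
A \emph{panel} for a cycle is a disk bounded by the cycle whose interior misses the graph. We use the following results. Proofs of the statements announced in \cite{RST1} are in \cite{RST2}.

\begin{enumerate}
\item[(F1)] An embedding is flat if and only if the complement of every subgraph has free fundamental group \cite[(1.3)]{RST1}.
\item[(F2)] Minors of flat embeddings are flat. If $e$ is not a loop and both $\Gamma\setminus e$ and $\Gamma/e$ are flat, then $\Gamma$ is flat \cite[(2.4)]{RST1}.
\item[(F3)] An embedding of a planar graph is flat if and only if it lies on a 2-sphere, and any two such embeddings are isotopic \cite{ST,Wu,M}.
\item[(F4)] If some cycles have panels, and any two of these cycles have connected or empty intersection, then they have panels with disjoint interiors \cite{B,Wu}.
\item[(F5)] Any two flat embeddings of a graph are related by \emph{3-switches}. A 3-switch reflects the contents of a ball whose boundary meets the graph in at most three points, fixing those points \cite[(3.5)]{RST1}.
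\item[(F6)] In polynomial time one can construct a flat embedding of a given graph, or determine that there is none \cite{KKM2}.
\end{enumerate}

\subsection{Linking numbers}
Orient the edges of a diagram, and record for each pair of disjoint edges the sum of the signs of their crossings. Passing an edge over a vertex changes this vector by a vector that depends only on the edge and the vertex. The class of the crossing vector modulo these changes is the Wu invariant of the embedding \cite{T}.

We call two embeddings of a graph \emph{homologous} if their Wu invariants agree over $\mathbb Q$. This can be checked in polynomial time by linear algebra. Isotopic embeddings are homologous, and so are corresponding minors of homologous embeddings.

Homologous embeddings have the same linking numbers. Homologous embeddings of $K_5$ or $K_{3,3}$ have the same \emph{Simon invariant}. This is the sum of the entries of the crossing vector, taken with signs that make it an isotopy invariant.

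\subsection{Trivial links}
Recognizing trivial links is in NP, because recognizing unknots and splittings is \cite{HLP}. It is also in coNP. Indeed, a minimal non-trivial sublink has irreducible exterior with incompressible boundary, and Lackenby \cite{L2} shows that this has a polynomial-time certificate.

\section{Small minors}

\begin{defn}
A graph is \emph{small} if it is connected and has at most nine vertices. It may have any number of edges.
\end{defn}

\begin{lemma}\label{panel}
Let $C$ be a cycle of length at most four in a connected graph $G$, and suppose $G-V(C)$ has at most two components. Contracting these components gives a small minor. If this minor of an embedding $\Gamma$ is flat, then $C$ has a panel in $\Gamma$.
\end{lemma}

\begin{proof}
A panel in the minor misses a neighborhood of each contracted vertex, so it is a panel in $\Gamma$.
\end{proof}

\begin{prop}\label{small}
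From a diagram of $\Gamma$ and a small minor $K$ of $\Gamma$ one can construct, in polynomial time, a link that is trivial if and only if $K$ is flat.
\end{prop}

\begin{proof}
Apply (F2) repeatedly to edges that are neither loops nor bridges. If $K$ has $m$ edges, this produces at most $(m+1)^8$ minors, since each involves at most eight contractions. Each minor is a tree with loops attached, and $K$ is flat if and only if they all are. A split union of links is trivial exactly when each of the links is. So we may assume that $K$ is a tree $T$ with loops attached.

Place a meridian circle $\mu_e$ around each edge $e$ of $T$, outside a regular neighborhood $N(T)$. Let $K'$ be the union of the bouquet $K/T$ and these circles. If $K$ is flat, then $K'$ is flat, as one sees in the standard planar picture given by (F3).

Conversely, suppose $K'$ is flat. By Dehn's lemma the meridians of the edges of $T$ bound disjoint disks in the exterior of $K$. Thus every edge of $T$ is crossed by a sphere meeting $K$ just once. The group of a subgraph of $K$ is then a free product of groups of sub-bouquets of $K/T$. These groups are free, so $K$ is flat by (F1).

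Now $K'$ meets the ball outside $N(T)$ in a tangle of arcs and circles. Double this tangle along the boundary of the ball to get a link $L$. If $K'$ is flat, then $L$ is trivial. If $L$ is trivial, folding the double shows that the group of each subgraph of $K'$ is a retract of the group of a sublink of $L$. It is therefore free, and $K'$ is flat by (F1).

To draw $L$, carry out all the contractions at once, by sliding the ends of the remaining edges along the contracted forest in parallel bundles. This increases the number of crossings only polynomially. Then delete a small disk around the vertex and reflect the diagram in its boundary.
\end{proof}

\section{Tetrahedral graphs}

In this section we compare an embedding $\Gamma$ with a flat embedding $\psi$ by expanding one edge at a time.

\subsection{Splitting curves}
Let $e=xy$ be an edge of a simple graph $H$. Let $X$ and $Y$ be the sets of neighbors of $x$ and $y$ in $U=H-x-y$. We call the vertices in $X\cap Y$ \emph{twins}.

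Suppose that every triangle containing $e$ has a panel in $\Gamma$. Choose these panels with disjoint interiors, by (F4). Contract $e$ to a vertex $v$ and collapse the panels. The result is an embedding $\Gamma'$ of a simple graph.

A small sphere $\Sigma$ around $v$ meets $\Gamma'$ in a set of marked points, which we identify with $X\cup Y$. The meridian of $e$ becomes an oriented simple closed curve $c\subset\Sigma$, the \emph{splitting curve}. It passes through the twins, with the rest of $X$ on its left and the rest of $Y$ on its right.

We recover $\Gamma$ by replacing the star of $v$ with a tangle $\tau(c)$. This tangle consists of $e$, a cone from $x$ to $X$ on the left, and a cone from $y$ to $Y$ on the right. The two edges ending at a twin continue side by side outside $\Sigma$. Thus $\Gamma$ is determined by $\Gamma'$ and the isotopy class of $c$ relative to the marked points.

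When putting curves in minimal position, we regard a twin as two punctures, one on each side of $c$, surrounded by a small circle that meets $c$ twice. We use the standard facts on minimal position in \cite{FM}.

\begin{lemma}\label{few}
The splitting curve is unique up to isotopy if $|X|=1$ or $|Y|=1$, or if there are at most three marked points and they are not three twins.
\end{lemma}

\begin{proof}
If $|X|=1$ or $|Y|=1$, the curve bounds a small disk at one marked point. In the remaining case, any two splitting curves are related by an orientation-preserving homeomorphism fixing the marked points. The pure mapping class group of a sphere with at most three marked points is trivial.
\end{proof}

\subsection{Level curves}\label{levels}
Assume now that $U$ is 2-connected and that $|X|,|Y|\ge2$. Choose distinct $s,t\in Y$. Order the vertices of $U$ as $s=z_1,\dots,z_n=t$, so that each vertex other than $s$ has an earlier neighbor and each vertex other than $t$ has a later one. Such an order can be found in polynomial time \cite{ET}.

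Fix an edge from each vertex to such an earlier neighbor, and an edge to such a later one. These choices give spanning trees of
\[
P_j=\{z_1,\dots,z_j\}\quad\text{and}\quad Q_j=\{z_{j+1},\dots,z_n\},\qquad 1\le j<n.
\]
Let $K_j$ be the minor of $H$ obtained by contracting these two trees and keeping only $e$, one edge $g_j$ from $P_j$ to $Q_j$, and all edges from $x$ or $y$ to $U$. It is a tetrahedral graph in which some edges may be repeated or absent. In particular it is small and abstractly planar.

\begin{lemma}\label{tet}
Suppose $\Gamma'$ is flat. There are disjoint nested circles $L_1,\dots,L_{n-1}$ on $\Sigma$, depending only on $\Gamma'$, such that $L_j$ separates the marked points in $P_j$ from those in $Q_j$, and such that the following holds. If $K_j$ is flat in $\Gamma$, then $c$ can be isotoped to meet $L_j$ at most twice, and to miss $L_j$ if $X$ lies on one side of it.
\end{lemma}

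\begin{proof}
Contract $P_j$ and $Q_j$ in $\Gamma'$ and delete loops. By (F3) we may draw the result on a sphere with parallel edges consecutive. So there is a sphere through $v$ that separates $P_j$ from $Q_j$ and crosses each edge between them once. Let $L_j$ be its intersection with $\Sigma$.

If we retain only one edge between $P_j$ and $Q_j$, the exterior is a product of the punctured sphere $\Sigma$ with an interval. In this product $L_j$ is homotopic to the meridian of the retained edge. This determines $L_j$ up to isotopy, whichever edge is retained.

Similarly, draw the minor with vertices $v,P_j,z_{j+1},Q_{j+1}$ on a sphere. In this drawing the separating spheres for $j$ and $j+1$ can be chosen to meet only at $v$. Hence the disk bounded by $L_j$ on the side of $s$ can be isotoped into the one bounded by $L_{j+1}$. So all the circles can be nested.

Suppose $K_j$ is flat. By (F3) it lies on a sphere, and the edges from $e$ to $g_j$ cross an annulus of this sphere in some cyclic order. The exterior of $K_j$ is $F\times[0,1]$, where $F$ is a sphere with a row of holes along its equator, one for each of these edges. The meridian $c$ of $e$ is a round circle in $F\times0$ enclosing an interval of holes. The meridian of $g_j$ is such a circle in $F\times1$, and its projection to $F$ is isotopic to $L_j$. Two such circles can be drawn to meet at most twice, and to be disjoint when their intervals are disjoint or nested.
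\end{proof}

\subsection{Twisting}
Lemma~\ref{tet} determines $c$ only up to twisting along the level curves. We remove this ambiguity using linking numbers.

Keep the assumptions of subsection~\ref{levels}. Let $\psi$ be a flat embedding of $H$ homologous to $\Gamma$, with $\psi'=\Gamma'$, and let $c'$ be its splitting curve. Take a generic homotopy from $\tau(c)$ to $\tau(c')$, fixed on $\Sigma$. For distinct $p\in X$ and $q\in Y$, let $\omega(p,q)$ be the signed number of times that $xp$ passes through $yq$.

\begin{lemma}\label{omega}
For four distinct points $p,p'\in X$ and $q,q'\in Y$,
\begin{equation}\label{rect}
\omega(p,q)-\omega(p,q')=\omega(p',q)-\omega(p',q').
\end{equation}
For three distinct twins $p,q,r$,
\begin{equation}\label{tri}
\omega(p,q)+\omega(q,r)+\omega(r,p)=\omega(q,p)+\omega(r,q)+\omega(p,r).
\end{equation}
The same holds for any homotopy between corresponding subtangles that contain $e$ and the edges involved.
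\end{lemma}

\begin{proof}
We first show that $U$ contains either disjoint paths from $p$ to $p'$ and from $q$ to $q'$, or a cycle through $p,q,p',q'$ in this order. Suppose there are no such paths. Let $R_1,R_2$ be internally disjoint paths from $q$ to $q'$. If $p$ is on neither, take two paths from $p$ to $R_1\cup R_2$ that meet only at $p$.

If these end in the interiors of $R_1$ and $R_2$ respectively, then $p$ and $p'$ lie in different components of $U-q-q'$. Otherwise we could join $p'$ to $p$ while avoiding $R_1$ or $R_2$. Paths from $q$ to $q'$ through $p$ and through $p'$ now form the required cycle.

In all other cases we may reroute so that $p\in R_1$. Then $p'$ cannot reach the interior of $R_1$ while avoiding $R_2$. By 2-connectivity $R_2$ can be rerouted through $p'$, and again we have the cycle.

Disjoint paths close up through $x$ and $y$ to form a link. The two sides of \eqref{rect} differ, up to sign, by the change in its linking number. A cycle through $p,q,p',q'$ gives a subdivided $K_{3,3}$ with sides $\{x,q,q'\}$ and $\{y,p,p'\}$. The two sides of \eqref{rect} then differ, up to sign, by half the change in its Simon invariant. Both changes are zero, as $\Gamma$ and $\psi$ are homologous.

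For \eqref{tri}, take a cycle of $U$ through $p$ and $q$. If it misses $r$, add two paths from $r$ to the cycle that meet only at $r$. This gives a triangle minor with $p,q,r$ in different branch sets. Together with $x$ and $y$ it forms a $K_5$ minor, whose Simon invariant gives \eqref{tri}.

These arguments use no other edges of the tangles, which proves the last assertion.
\end{proof}

\begin{prop}\label{curve}
If every $K_j$ is flat in $\Gamma$, then $c$ and $c'$ are isotopic.
\end{prop}

\begin{proof}
Both curves satisfy the conclusion of Lemma~\ref{tet}, and we put them in minimal position with all the $L_j$. Let $a$ and $b$ be the first and last points of $X$.

To \emph{forget} a point $w$ from $X$ is to delete the edge $xw$ from both tangles. If $w$ is a twin, it moves to the right of the curves. Otherwise it ceases to be marked. Forgetting from $Y$ is defined likewise. These operations preserve the conclusions of Lemmas~\ref{tet} and~\ref{omega}.

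\begin{claim}\label{forget}
Let $w$ be a marked point strictly between $a$ and $b$. If $c$ and $c'$ become isotopic when $w$ is forgotten from $X$, or from $Y$, then they are isotopic.
\end{claim}

\begin{proof}
We treat $X$. The argument for $Y$ is the same, with $a,b$ in place of $s,t$. By Lemma~\ref{few} we may assume that there are at least four marked points, or three twins.

Two level curves bound an annulus whose only marked point is $w$. There are points of both $X$ and $Y$ on each side of it. So each of $c,c'$ crosses it in exactly two arcs, and this position remains minimal after $w$ is forgotten. The isotopy between the resulting curves may therefore be chosen to preserve the annulus.

If $w$ is not a twin, it follows that $c'$ is obtained from $c$ by pushing $w$ around the annulus some number $k$ of times. If $w$ is a twin, each curve is recovered by pushing one of the two arcs across the annular strip on its right until it reaches $w$. Put $k=0$ if the same arc is used for both curves. If different arcs are used, the two positions of the edge $xw$ differ by one turn around the annulus, and we put $k=\pm1$ accordingly.

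In either case, $\tau(c')$ is obtained from $\tau(c)$ by passing $xw$ through every edge that ends before $w$, algebraically $k$ times. For this homotopy, with a suitable sign convention,
\[
\omega(w,s)=k,\qquad \omega(w,t)=0,\qquad \omega(p,q)=0\ \text{ for }p\ne w.
\]
It remains to show $k=0$. If $X$ contains a point other than $w,s,t$, this follows from \eqref{rect}. Otherwise $X=\{w,s,t\}$, and $Y$ contains a point $r\ne s,t$. If $r\ne w$, two applications of \eqref{rect} give $\omega(w,s)=\omega(w,r)=\omega(w,t)$. If $r=w$, we use \eqref{tri}.
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{forget})}
\end{proof}

By the claim we may assume that $X=\{a,b\}$, and that no marked point lies between $a$ and $b$. Let $L$ be a level curve separating them. The marked points before $a$ lie in a disk missed by both curves, and so do those after $b$. On each side of $L$ the curves are thus single arcs, determined up to sliding their ends along $L$. Hence $c'$ is obtained from $c$ by $k$ Dehn twists along $L$, for some integer $k$.

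If $a=s$ or $b=t$, then $L$ surrounds a single marked point and the twists are trivial. Otherwise $a,b,s,t$ are distinct. The twisting then gives $\omega(a,s)=\pm k$ and $\omega(a,t)=\omega(b,s)=\omega(b,t)=0$. So $k=0$ by \eqref{rect}.
\end{proof}

\subsection{3-connected graphs}
We expand edges along a non-separating ear decomposition, as in \cite{CM}. We include a proof of the form that we need.

\begin{lemma}\label{ear}
Let $G$ be simple and 3-connected. Let $U,A$ partition its vertices, with $|U|\ge3$, $|A|\ge2$ and $A$ connected. In polynomial time one can find $S\subset A$, with $A-S$ non-empty and connected, such that one of the following holds.
\begin{enumerate}
\item $S$ is a single vertex with at least two neighbors in $U$.
\item $S$ is an induced path, all of whose vertices are adjacent to $A-S$. The only edges from $S$ to $U$ join its two ends to two distinct vertices.
\end{enumerate}
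\end{lemma}

\begin{proof}
Divide $A$ into two connected parts. One of them, $S$, has at least two neighbors in $U$. Call a vertex of $S$ \emph{exposed} if it is adjacent to $A-S$. If $w$ is exposed and some component of $S-w$ has two neighbors in $U$, replace $S$ by that component. Repeat as long as possible.

Now every exposed vertex lies on every path through $S$ between two distinct vertices of $U$. Fix two neighbors $p,q\in U$ of $S$, and a shortest such path $R$ between them.

Suppose the unexposed vertices have a component $W$. It has at least three neighbors, of which at most one is in $U$. At most two are exposed, since otherwise $R$ could be rerouted through $W$ to avoid the middle one. So $W$ has exactly one neighbor $f\in U$ and two exposed neighbors $w_1,w_2$, in this order from $p$. The component of $S-w_1$ containing $W$ is adjacent to $q$, so $f=q$. By symmetry $f=p$, a contradiction.

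Thus all vertices of $S$ are exposed, and $S$ is the interior of $R$. If $|S|\ge2$, deleting either end of $S$ leaves only one neighbor in $U$, which gives (2).
\end{proof}

\begin{thm}\label{three}
Let $G$ be simple and 3-connected. In polynomial time one can list small minors of $G$ with the following property. If $\Gamma$ is homologous to a flat embedding $\psi$ of $G$, and the listed minors are flat in $\Gamma$, then $\Gamma$ is isotopic to $\psi$.
\end{thm}

\begin{proof}
Find an induced cycle $U$ whose complement $A$ is connected \cite{CM}. Contracting $A$, and deleting loops and parallel edges, gives a wheel. The wheel is obtained from $K_4$ by repeatedly splitting a rim vertex of degree three, with the hub as the only twin.

Next move vertices from $A$ to $U$ using Lemma~\ref{ear}, until $|A|=1$. The graph induced on $U$ remains 2-connected. At each stage, split the contracted vertex $A$ into $x=S$ and $y=A-S$. Deleting $x$ and $y$ leaves the 2-connected graph $U$. If $S$ is a longer path, expand $x$ into that path by repeatedly splitting a vertex of degree three, with $y$ as the only twin.

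We have obtained $G$ from $K_4$ by fewer than $|V(G)|$ splittings, through simple minors of $G$. List the initial $K_4$. For each splitting, list the minors given by Lemma~\ref{panel} for the triangles containing the new edge. That lemma applies, because deleting such a triangle leaves at most two components. For each splitting not covered by Lemma~\ref{few}, list also the minors $K_j$.

The two embeddings of $K_4$ are isotopic by (F3). Inductively, suppose that the embeddings agree before a splitting. The triangles containing the new edge have panels, so both splitting curves are defined. They are isotopic by Lemma~\ref{few} or Proposition~\ref{curve}. Hence the embeddings agree after the splitting.
\end{proof}

\section{If $G$ is 2-connected, then flatness reduces to the triviality of a link}

\begin{lemma}\label{sum}
Let $Z$ be a set of two or three vertices of $G$. Let $D$ and $O$ be distinct components of $G-Z$, each adjacent to every vertex of $Z$. Let $\Gamma_D$ be the minor consisting of $D$, all edges meeting $D$, and the contracted vertex $O$ with one edge to each vertex of $Z$. Then $\Gamma$ is flat if and only if $\Gamma/D$ and $\Gamma_D$ are flat.
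\end{lemma}

\begin{proof}
Suppose both minors are flat. In $\Gamma/D$, fix a star $T$ joining the contracted vertex to $Z$. Consider the loops at this vertex, and the digons formed by an edge of $T$ and an edge parallel to it. By (F4) they have panels with disjoint interiors. So we may assume that $D$ and its edges lie in a ball $\beta$, which is a neighborhood of $T$ pinched at $Z$, and which meets the rest of $\Gamma$ only in $Z$.

Let $T'$ be the star of $O$ in $\Gamma_D$. Since $T\cup T'$ lies on a sphere, the ball complementary to $\beta$ is a pinched neighborhood of $T'$.

Let $H$ be a subgraph of $\Gamma$, and let $F$ be a spanning forest of its part in $\beta$. The other edges of this part become loops in $\Gamma_D/F$. They have panels with disjoint interiors missing $T'$, which we may take inside $\beta$. Each of these edges thus contributes a free factor $\mathbb Z$ to the group of $H$, and we may delete them.

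Prune $F$ until all its leaves are in $Z$, and discard isolated points. Then $F$ is empty, or is a tree joining two or three points of $Z$. As $F\cup T'$ lies on a sphere, $F$ is unknotted in $\beta$. Replacing $F$ by the corresponding subtree of $T$ therefore leaves the exterior unchanged. The result is a subgraph of $\Gamma/D$, so its group is free. By (F1), $\Gamma$ is flat. The converse is (F2).
\end{proof}

\begin{lemma}\label{book}
Let $G$ be simple, with a set $Z$ of three vertices such that all other vertices $x_1,\dots,x_m$ have neighborhood $Z$. Suppose all cycles $x_1zx_iz'$ and all triangles $x_1zz'$, with $z,z'\in Z$, have panels in $\Gamma$. Then $\Gamma$ is flat.
\end{lemma}

\begin{proof}
These cycles have pairwise connected intersections, so we may take the panels to have disjoint interiors. Remove a neighborhood of the star of $x_1$, pinched at $Z$. In the remaining ball, the three panels through $x_i$ form a disk containing the star of $x_i$. These disks meet only in $Z$, so they are parallel. Each edge $zz'$ is parallel to the path $zx_1z'$.

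This determines $\Gamma$ up to isotopy and renumbering of the $x_i$. The graph $G$ has a flat embedding, since deleting a vertex of $Z$ makes it planar. That embedding has the same description, so $\Gamma$ is flat.
\end{proof}

\begin{lemma}\label{unique}
Let $G$ be simple and 3-connected, with at least ten vertices. Suppose every cut of three vertices leaves exactly two components, one of them a single vertex. Then any two flat embeddings of $G$ are isotopic up to reflection.
\end{lemma}

\begin{proof}
Consider a sphere meeting a flat embedding in at most three points. Suppose each side contains at least two vertices in its interior. Move each intersection point that is interior to an edge to the end of that edge on the side with more vertices. At least two vertices remain on that side, because $|V(G)|\ge10$. We obtain a cut that contradicts the hypothesis.

So one side contains at most one vertex. The part of the graph on that side, together with a star on the other side, forms an abstractly planar minor. By (F3) this part lies on a properly embedded disk, and reflecting it does not change the embedding up to isotopy. Reflecting the other side gives the mirror image. Now apply (F5).
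\end{proof}

\begin{thm}\label{easy}
There is a polynomial-time algorithm which, given a diagram of an embedding $\Gamma$ of a 2-connected graph, produces a link diagram that represents a trivial link if and only if $\Gamma$ is flat.
\end{thm}

\begin{proof}
We build a list of small minors of $\Gamma$. The procedure may also \emph{reject}. It processes 2-connected minors, beginning with $\Gamma$, and applies to each the first applicable rule below. We write $G$ for the underlying graph of the current minor.

\begin{enumerate}
\item If $G$ is small, list it and stop processing it.

\item If $G$ has a loop, or a digon whose ends do not form a cut, list the minor given by Lemma~\ref{panel} for this cycle. Delete one edge of the cycle and continue. By (F1), restoring this edge preserves flatness when the cycle has a panel.

\item If $G$ has a vertex of degree two, contract an incident edge and continue.

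\item If $G$ has a cut $Z$ of two vertices, apply Lemma~\ref{sum} and process both minors. Every component of $G-Z$ has at least two vertices, since otherwise (2) or (3) would apply.

\item Now $G$ is simple and 3-connected. If some cut $Z$ of three vertices leaves a component $D$ with $|D|\ge2$ and $|V(G)-D-Z|\ge2$, apply Lemma~\ref{sum} and process both minors.

\item If some cut of three vertices leaves only isolated vertices, list the minors given by Lemma~\ref{panel} for the cycles in Lemma~\ref{book}, and stop processing $G$.

\item Otherwise Lemma~\ref{unique} applies. Use (F6) to construct a flat embedding $\psi$ of $G$. Reject if there is none, or if the current embedding is homologous neither to $\psi$ nor to its mirror image. If we do not reject, list the minors given by Theorem~\ref{three} and stop processing $G$.
\end{enumerate}

Suppose $\Gamma$ is flat. Then all listed minors are flat by (F2), and Lemma~\ref{unique} shows that we never reject. Conversely, suppose we never reject and all listed minors are flat. Working backwards through the procedure, Theorem~\ref{three} and Lemmas~\ref{panel}, \ref{sum} and \ref{book} show that every processed minor is flat. In particular $\Gamma$ is flat.

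Rules (4) and (5) replace a graph on $n\ge10$ vertices by two graphs, each with fewer than $n$ vertices and with at most $n+5$ vertices in total. By induction these rules are used at most $n-6$ times. So the procedure runs in polynomial time.

If it rejects, output a trefoil. Otherwise output the split union of the links that Proposition~\ref{small} associates with the listed minors.
\end{proof}

Theorem~\ref{easy}, (F3) and subsection 1.3 give the following.

\begin{cor}\label{np}
For embeddings of 2-connected graphs, deciding flatness is in $\mathrm{NP}\cap\mathrm{coNP}$. So is deciding whether the embedding lies on a 2-sphere.
\end{cor}

\section{Linklessness is coNP-complete}

We will place a graph across a Heegaard surface. Two of its cycles will make this surface incompressible exactly when they encode a satisfying assignment of a Boolean formula.

Let $g_1,\dots,g_k$ be a basis of a free group. Its Magnus expansion modulo 5 sends $g_j$ to $1+X_j$, where the $X_j$ are non-commuting variables over $\mathbb Z/5$. Write the lowest non-constant homogeneous part of the expansion of an element $w\neq1$ as $\sum_jX_jf_j$. Call $w$ \emph{full} if $f_1,\dots,f_k$ are linearly independent.

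\begin{lemma}\label{full}
If a knot in a handlebody represents a full element, then the boundary of the handlebody is incompressible in the complement of the knot.
\end{lemma}

\begin{proof}
Otherwise the element lies in a free factor of rank $k-1$. Its lowest homogeneous part is then a polynomial in $k-1$ linear combinations of the $X_j$. Choose a non-zero linear functional $\varphi$ vanishing on these combinations. Applying $\varphi$ to the first letter of each monomial gives $\sum_j\varphi(X_j)f_j=0$, a contradiction.
\end{proof}

\begin{thm}\label{hard}
Deciding whether a diagram represents a linkless embedding is coNP-complete. This holds even for embeddings of 2-connected planar graphs of maximum degree three.
\end{thm}

\begin{proof}
To certify that an embedding is not linkless, name two disjoint cycles and certify that they form a non-trivial link, as in subsection 1.3. So the problem is in coNP.

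Let $\Phi$ be an instance of 3-SAT, with $n\ge2$ variables and $k-1\ge1$ clauses. We construct in polynomial time an embedding $\Gamma$ that is linkless if and only if $\Phi$ is unsatisfiable.

Let $P$ be a disk with $k$ holes. Embed $V=P\times[0,1]$ in $S^3$ in the standard way, with complementary handlebody $W$. The holes give meridian disks $D_1,\dots,D_k$ of $W$. Let $g_1,\dots,g_k$ be the dual basis of $\pi_1(W)$.

\smallskip
\noindent\emph{The necklace.}
Take one digon for each variable, with its edges labelled by the two literals. Join the digons cyclically by $n$ further edges, two of which we call $t$ and $t'$. The cycles of this graph $N$ are the digons and $2^n$ \emph{long cycles}, one for each truth assignment. Orient the edges around the necklace. Assign to each $j<k$ the edges labelled by the literals of clause $j$, and assign to $k$ the edge $t$.

Begin with a planar copy of $N$ in a ball in $W-\bigcup D_j$. For every edge assigned to $j$, take five meridians of the $j$th handle of $V$, pushed into $W$ so that each crosses $D_j$ once. Band them consecutively into the edge, so that the edge acquires the letters $g_j^5$. Choose all the bands disjoint, and in $W-\bigcup D_j$.

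The meridians bound disjoint disks that miss the interiors of the bands. So, if $V$ is ignored, the bands can be retracted. The resulting embedding of $N$ therefore still lies on a 2-sphere in $S^3$.

\smallskip
\noindent\emph{The circle.}
Let $h_1,\dots,h_k\in\pi_1(P)$ be standard generators around the holes, with base point $*$ near the outer boundary. Let $u$ be their iterated commutator, formed by dividing the list of generators in half at each step. This is the word of length $O(k^2)$ familiar from picture-hanging puzzles \cite{D}. It becomes trivial when any one generator is killed.

Represent $u$ by a loop that meets the base point only at its ends. Lift it to an arc in $V$ along which the height decreases strictly, and close the arc by a vertical segment over $*$. Call the resulting knot $U$.

If the $j$th hole of $P$ is filled in, a null-homotopy of $u$ lifts to an isotopy of the descending arc. Hence:

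\begin{itemize}
\item[$(*)$] In the union of $V$ and a neighborhood of any one $D_j$, the knot $U$ can be shrunk to a trivial circle next to its vertical segment, keeping that segment fixed.
\end{itemize}

Finally, run a band from the vertical segment to $t'$, leaving $V$ directly through its side and avoiding the $D_j$. Add the two long sides of this band as edges. This completes $\Gamma$. Its underlying graph is planar and 2-connected, has maximum degree three, and can be made simple by subdivision. A diagram of polynomial size is obtained directly from the construction.

\begin{claim}\label{no}
If $\Phi$ is unsatisfiable, every collection of disjoint cycles in $\Gamma$ is a trivial link.
\end{claim}

\begin{proof}
A cycle containing $t$ passes through both vertices of every digon. So any collection of disjoint cycles lies in the union of $U$, the two added edges, and a subgraph $H$ of $N$ that is either $N-t$ or a long cycle.

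In the first case $H$ misses $D_k$. In the second it misses $D_j$, where $j$ is a clause that the corresponding assignment fails to satisfy. By $(*)$ we can shrink $U$ without meeting $H$. We then retract the band, with the small circle at its end, to a neighborhood of a point of $t'$. Since $H$ lies on a 2-sphere, so does the whole union.
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{no})}
\end{proof}

\begin{claim}\label{yes}
If $C$ is the long cycle of a satisfying assignment, then $C\cup U$ is a non-trivial link.
\end{claim}

\begin{proof}
The cycle $C$ represents a product of the elements $g_j^5$, in which $g_j^5$ occurs $n_j\in\{1,2,3\}$ times. Since $(1+X_j)^5=1+X_j^5$ modulo 5, its lowest homogeneous part is $\sum_jn_jX_j^5$. The polynomials $n_jX_j^4$ are linearly independent, so $C$ is full in $W$.

The lowest homogeneous part of $u$ is the corresponding iterated Lie bracket of $X_1,\dots,X_k$. Every variable occurs exactly once in each of its monomials, and every $X_j$ begins some monomial with coefficient $\pm1$. Thus $f_j$ is non-zero, and its monomials involve precisely the variables other than $X_j$. So the $f_j$ are linearly independent, and $U$ is full in $V$.

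By Lemma~\ref{full}, the closed surface $\partial V$ is incompressible on both sides in the complement of $C\cup U$. The link group therefore contains a surface group of genus $k\ge2$, and is not free.
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{yes})}
\end{proof}

Claims~\ref{no} and~\ref{yes} complete the reduction.
\end{proof}

The result holds for two other common definitions of linklessness. Claim~\ref{no} allows any number of cycles. In Claim~\ref{yes} both $C$ and $U$ are unknotted, so the link is in fact non-split. Hence the problem remains coNP-hard if we ask that all collections of disjoint cycles be trivial links, or only that all pairs of disjoint cycles be split.

\end{document}
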